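\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Curvature quantization without neck analysis]{Curvature quantization for free boundary minimal hypersurfaces without neck analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42, 49Q05}

\begin{abstract}
We give a short proof of the bubbling theorem of Ambrozio, Buzano, Carlotto and Sharp for free boundary minimal hypersurfaces with bounded area and a lower bound on one Jacobi eigenvalue. We cut out the smallest bubble, replace it by almost flat discs, and repeat. The Calder\'on--Zygmund inequality shows that the discs are negligible at all larger scales, both in $C^1$ and in $W^{2,n}$. A single induction then yields the smooth limit, the quantization of total curvature and the stabilization of the diffeomorphism type.
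\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Variational methods tend to produce minimal hypersurfaces with bounded area and Morse index, so one wants to know how a sequence with such bounds can degenerate. For closed hypersurfaces this was answered by Sharp \cite{Sha17}, Chodosh--Ketover--Maximo \cite{CKM17} and Buzano--Sharp \cite{BS18}. In the free boundary case, Ambrozio--Carlotto--Sharp \cite{ACS18} proved compactness, and Ambrozio--Buzano--Carlotto--Sharp \cite{ABCS19} accounted for the curvature and topology lost in the limit. This note gives a simpler proof of the main theorem of \cite{ABCS19}.

We keep the notation of that paper. Let $(N^{n+1},g)$ be a compact Riemannian manifold with boundary. We call a smooth compact embedded hypersurface $S\subset N$ \textsl{admissible} if $S\cap\partial N=\partial S$ and $S$ is orthogonal to $\partial N$ there. Let $\mathfrak M$ be the class of connected admissible minimal hypersurfaces. On normal fields along $M\in\mathfrak M$ the second variation of area is
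\[
Q(v)=\int_M\big(|\nabla^\perp v|^2-Ric(v,v)-|A|^2|v|^2\big)+\int_{\partial M}II(v,v),
\]
where $A$ and $II$ are the second fundamental forms of $M$ and $\partial N$. Let $\lambda_p(M)$ be the $p$-th min-max value of the Rayleigh quotient $Q(v)/\int_M|v|^2$, and set
\[
\mathfrak M_p(\Lambda,\mu)=\{M\in\mathfrak M:\ \h^n(M)\le\Lambda,\ \lambda_p(M)\ge-\mu\},\qquad \A(S)=\int_S|A|^n.
\]
A \textsl{bubble} is a complete, connected, properly embedded minimal hypersurface of $\R^{n+1}$ with $\A<\infty$. A \textsl{half-bubble} is the same kind of object in a half-space, with non-empty free boundary. Either is \textsl{non-trivial} if it is not flat.

\begin{thm}[{\cite[Theorem 1]{ABCS19}}]\label{thm:main}
Let $2\le n\le6$, $\Lambda,\mu\ge0$ and $p\ge1$. Every sequence in $\mathfrak M_p(\Lambda,\mu)$ has a subsequence $\{M_k\}$ with the following properties.
\begin{enumerate}
\item There is a smooth, compact, connected, embedded minimal hypersurface $M\subset N$, orthogonal to $\partial N$ along $\partial M$, to which $M_k$ converges locally smoothly and graphically, with some multiplicity $m$, away from a set $\mathcal Y\subset M$ of at most $p-1$ points.
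\item There are non-trivial bubbles or half-bubbles $\Sigma_1,\dots,\Sigma_J$, with $J\le p-1$, such that
\[
\lim_{k\to\infty}\A(M_k)=m\A(M)+\sum_{j=1}^J\A(\Sigma_j).
\]
\item The $M_k$ are pairwise diffeomorphic.
\item If $M\in\mathfrak M$, then $M\in\mathfrak M_p(\Lambda,\mu)$.
\end{enumerate}
\end{thm}

The hypersurfaces may be one-sided, and $M$ may touch $\partial N$ at interior points.

The proof in \cite{ABCS19} takes (1) and (4) from \cite{ACS18}, where they rest on curvature estimates, local minimal foliations and a removable singularity theorem. It then locates all the bubbles and sorts them into nested strings. The regions between consecutive scales are necks of three types. These are shown to be graphical by a foliation argument, and to carry no curvature by the neck estimates of \cite{BS18}.

We use none of these steps. Instead we blow up at the smallest scale on which the tangent plane turns by a fixed small angle, and replace the bubbles found there by almost flat discs. The new hypersurface is not minimal. However, its mean curvature is $o(1/s)$ on a ball of some radius $s$ and vanishes elsewhere. By a linear estimate, such an error changes a graph by $o(1)$ in $C^1$ and in $W^{2,n}$, whatever the value of $s$. The $C^1$ bound lets us repeat the construction, and the $W^{2,n}$ bound says that no total curvature is lost. After at most $p-1$ steps the modified sequence converges across every point. Apart from monotonicity, the only results on minimal hypersurfaces that we quote in this proof concern a single complete hypersurface in $\R^{n+1}$. They are classical, and the original proof also relies on them.

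Several ingredients have precedents. The closest one we know is the recursive replacement of bubbles by discs that Meeks--P\'erez--Ros \cite{MPR19} use for minimal surfaces in $\R^3$. For surfaces of bounded index, a similar surgery is carried out in \cite[Corollary 1.19]{CKM17} and in \cite{CF20}, once the degeneration has been analysed. Induction on the number of bubbles is familiar from harmonic maps \cite{DT95}, and compactness by means of local graphs is due to Langer \cite{Lan85}. The gradient bound in Lemma \ref{lem:linear} is an elementary case of the Lorentz space embedding in \cite{Ste81}. Our contribution is to combine these ideas so that the surgery takes the place of the neck analysis.

Section \ref{sec:prelim} lists the quoted results and proves the linear estimate. Section \ref{sec:bubbling} finds the smallest bubbles, and Section \ref{sec:cap} removes them and proves Theorem \ref{thm:main}. Section \ref{sec:local}, which that proof does not need, describes the blow-ups further.

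\section{Preliminary results}\label{sec:prelim}

\subsection{Conventions}
We fix a sequence $\{M_k\}\subset\mathfrak M_p(\Lambda,\mu)$ and pass to subsequences freely. We regard $N$ as a domain in a closed Riemannian manifold. \textsl{Coordinates centred at $x$} are normal coordinates if $x\notin\partial N$, and Fermi coordinates if $x\in\partial N$. In the latter, $N=\{x^1\ge0\}$ and $g_{1j}=\delta_{1j}$. We write $\Pi=\{x^1=0\}$. Thus a graph $x^{n+1}=u(x^1,\dots,x^n)$ is orthogonal to $\partial N$ exactly when $D_1u=0$ on $\Pi$.

Given $p_k\in N$ and $r_k\to0$, the \textsl{blow-up at $(p_k,r_k)$} is defined as follows. If $d(p_k,\partial N)/r_k\to\infty$, take coordinates centred at $p_k$ and put $X=\R^{n+1}$. If this ratio is bounded, centre them at the nearest point of $\partial N$ and put $X=\{x^1\ge0\}$. Then dilate by $1/r_k$. The metrics $g_k=r_k^{-2}g$ converge locally smoothly on $X$ to the Euclidean metric $g_0$.

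Let $\Sigma$ be an embedded hypersurface. We say that $S_k\to\Sigma$ \textsl{graphically}, in a given topology, if $S_k$ accumulates only on $\Sigma$ and is locally a union of a fixed number of graphs, each converging to $\Sigma$ in that topology. This number, the multiplicity, is constant on each component of $\Sigma$. We let $\pi$ be the projection onto $\Sigma$ along a transverse line field that is tangent to the ambient boundary near $\partial\Sigma$. If the convergence is $C^1$, then over any compact part of $\Sigma$ the map $\pi|_{S_k}$ is a covering for large $k$.

\subsection{Quoted results}
Besides linear elliptic theory \cite{GT01}, we use three facts.

\begin{itemize}
\item[(F1)] There is $C_0$ such that $\h^n(M_k\cap B_r(x))\le C_0r^n$ for all $x$, $r$ and $k$. This follows from the monotonicity formula; see \cite[Corollary 16]{ACS18}.

\item[(F2)] Let $\Sigma\subset\R^{n+1}$, $2\le n\le6$, be a connected, properly embedded minimal hypersurface with Euclidean volume growth. If $\Sigma$ is stable, it is a hyperplane \cite{SS81}. If it has finite index, then $\A(\Sigma)<\infty$, and outside a compact set $\Sigma$ is a finite union of graphs over an exterior domain in a hyperplane, each satisfying
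\begin{equation}\label{eq:ends}
|y|^{-1}|u|+|Du|+|y||D^2u|\to0\qquad\text{as }|y|\to\infty.
\end{equation}
See \cite{FC85,Tys89,Sch83}, and \cite{FFS26} for a recent proof of the asymptotics.

\item[(F3)] Let $S$ be a compact $n$-manifold and $D$ a closed $n$-disc or half-disc. Consider the embeddings $D\times\{1,\dots,L\}\to S$ that meet $\partial S$ exactly in the flat faces, if there are any. Up to diffeomorphisms of $S$, there are finitely many of them. This is the disc theorem (\cite{Pal60}, \cite[Chapter 8]{Hir76}): such an embedding is determined up to ambient isotopy by the path component of its $1$-jets at the $L$ centres, and there are finitely many components.
\end{itemize}

\subsection{A linear estimate}

\begin{lem}\label{lem:linear}
There is $\theta=\theta(n)>0$ with the following property. Let $B\subset\R^n$ be a ball, let $u_k\in W^{2,\infty}(B)$ be bounded in $C^1$, and let $a_k^{ij}$ be measurable with $|a_k^{ij}-\delta^{ij}|\le\theta$. Suppose that
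\begin{equation}\label{eq:source}
|a_k^{ij}D_{ij}u_k|\le C+\sum_{l=1}^I\frac{\eps_k}{s_k^l}\,\mathbf 1_{B_k^l},\qquad\eps_k\to0,
\end{equation}
where $B_k^l$ is any ball and $s_k^l$ is its radius. Then on $\frac12B$ we have $u_k=v_k+w_k$, where $v_k$ is bounded in $W^{2,2n}$ and $w_k\to0$ in $C^1\cap W^{2,n}$. If $I=0$, then $w_k=0$.
\end{lem}

\begin{proof}
We omit the index $k$. Multiplying by a cut-off function only changes $C$, so we may assume that $u$ has compact support in $B$. Then $u=G\Delta u$, where $G$ is the Newtonian potential on $B$. Put $Th=(a^{ij}-\delta^{ij})D_{ij}Gh$. By the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT01}, we can choose $\theta$ so that $T$ has norm at most $1/2$ on $L^q(B)$ for the three exponents $q=3/2,\,n,\,2n$. Write
\[
(1+T)\Delta u=a^{ij}D_{ij}u=f^0+\dots+f^I,
\]
where each $f^l$ is bounded by the corresponding term of \eqref{eq:source}. Set $h^l=\sum_{i\ge0}(-T)^if^l$. Then $u=\sum_lGh^l$, and $\|h^l\|_q\le2\|f^l\|_q$ for all three exponents. In particular $v=Gh^0$ is bounded in $W^{2,2n}$.

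Now let $l\ge1$, $h=h^l$ and $s=s^l$, so that $\|h\|_q\le C\eps s^{n/q-1}$. Taking $q=n$ gives $\|Gh\|_{W^{2,n}}+\|Gh\|_\infty\le C\eps$. For the gradient, apply H\"older's inequality with $q=2n$ on $B_s(x)$ and with $q=3/2$ on its complement:
\[
|DGh(x)|\le C\int_B\frac{|h(y)|\,dy}{|x-y|^{n-1}}\le C\big(s^{1/2}\|h\|_{2n}+s^{1-2n/3}\|h\|_{3/2}\big)\le C\eps.
\]
So we may take $w=\sum_{l\ge1}Gh^l$.
\end{proof}

\section{Bubbling analysis}\label{sec:bubbling}

The induction runs over the following class of sequences.

\begin{definition}\label{def:mod}
A \textsl{modification of order $J$} is a sequence $\{S_k\}$ of non-empty admissible hypersurfaces, possibly disconnected, together with at most $J$ sequences of closed balls $B_{s_k}(z_k)$, $s_k\to0$, called \textsl{scars}, such that:
\begin{itemize}
\item[(a)] $S_k=M_k$ outside the scars;
\item[(b)] $s_k\sup_{S_k\cap B_{Ks_k}(z_k)}|A|\to0$ for each scar and each fixed $K$;
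\item[(c)] $M_k$ carries $J$ normal fields whose supports are disjoint and lie in the union of the scars, and whose Rayleigh quotients tend to $-\infty$.
\end{itemize}
\end{definition}

The sequence $\{M_k\}$ is a modification of order $0$. Since $\lambda_p(M_k)\ge-\mu$, condition (c) forces $J\le p-1$.

Fix a small $\eta=\eta(n)>0$, to be chosen below. We say that a curve $\gamma\subset S$ \textsl{turns} if the tangent planes of $S$ at its endpoints, compared by parallel transport in $N$ along $\gamma$, make an angle of at least $\eta$. Such a curve satisfies $\int_\gamma|A|\ge\eta$. Hence the number
\[
r(S)=\min\big\{1,\ \inf\{\operatorname{length}(\gamma):\gamma\subset S\text{ turns}\}\big\}
\]
is positive for admissible $S$. Given a modification $\{S_k\}$, put $r_k=r(S_k)$. We may assume that one of two cases holds.

\medskip
\noindent\textbf{Case I:} $\inf r_k>0$. We set $X=N$ and $g_k=g$.

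\smallskip
\noindent\textbf{Case II:} $r_k\to0$. We choose turning curves $\gamma_k\subset S_k$ of length at most $2r_k$, with initial points $p_k$, and work in the blow-up $(X,g_k)$ at $(p_k,r_k)$.

\begin{prop}\label{prop:conv}
In both cases, along a subsequence, each scar either shrinks to a point of $X$ or leaves every compact set. Let $Z$ be the finite set of these points. There is a smooth embedded minimal hypersurface $\Sigma$, closed in $X$ and orthogonal to $\partial X$ along $\partial\Sigma$, such that $S_k\to\Sigma$ graphically in $C^1\cap W^{2,n}$, and smoothly away from $Z$. In Case II some component of $\Sigma$ is not flat.
\end{prop}

\begin{proof}
\textbf{The scars.} In Case I they shrink to points. In Case II we claim that each scar satisfies, in the metric $g$,
\begin{equation}\label{eq:small}
s_k=o\big(r_k+d(p_k,z_k)\big).
\end{equation}
Otherwise, for some $K$ and along a subsequence, $\gamma_k$ lies in $B_{Ks_k}(z_k)$ and has length at most $Ks_k$. Then (b) gives $\int_{\gamma_k}|A|\to0$, although $\gamma_k$ turns. By \eqref{eq:small}, a scar shrinks to a point if $d(p_k,z_k)/r_k$ is bounded, and escapes if this ratio tends to infinity.

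\medskip
\textbf{Local graphs.} In both cases the $g_k$-length of turning curves is bounded below. So there is $\varrho>0$ such that, in coordinates centred at any $x\in S_k$, the metric is within $\eta$ of $g_0$ and the tangent plane is within $2\eta$ of $T_xS_k$ along all curves in $S_k$ from $x$ of length at most $4\varrho$. We lift the radial segments of $T_xS_k$ to $S_k$ through the orthogonal projection.
\begin{itemize}
\item If $x\in\partial S_k$, the projection preserves $x^1$. We obtain a graph over a half-ball of radius $2\varrho$, with $D_1u=0$ on $\Pi$.
\item If $x$ has intrinsic distance at least $\varrho/4$ from $\partial S_k$, we obtain a graph over a ball of radius $\varrho/8$.
\end{itemize}
These graphs satisfy $|Du|\le C(n)\eta$. The part of such a graph over the concentric ball or half-ball of half the radius will be called a \textsl{sheet}.

Every intrinsic ball of radius $\varrho/20$ lies in a sheet. Work in a fixed compact subset of $X$, with $k$ large. Since the scars shrink or escape, each intrinsic ball of radius $\varrho/100$ has a definite area outside them, where $S_k=M_k$. By (F1), a maximal set of points at mutual intrinsic distance at least $\varrho/50$ has bounded cardinality. So $S_k$ is locally covered, with a definite margin, by a bounded number of sheets. We may assume that their centres and coordinate systems converge.

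\medskip
\textbf{Convergence of a sheet.} The mean curvature $H$ of one of the graphs is given by
\[
a_k^{ij}D_{ij}u_k=b_k+c_kH.
\]
Here $(a_k^{ij})$ is the inverse of the induced metric, and $a_k^{ij},b_k,c_k$ are smooth functions of $(x,u_k,Du_k)$ which converge smoothly together with $g_k$. We fix $\eta$ so small that $|a_k^{ij}-\delta^{ij}|\le\theta$. By (a), $H=0$ outside the scars. Since (b) is scale invariant, \eqref{eq:source} follows. On a half-ball, extend $u_k$ evenly, the coefficients $a_k^{1j}=a_k^{j1}$ with $j\ne1$ oddly, and the other coefficients evenly. The Neumann condition makes the extension $W^{2,\infty}$, and \eqref{eq:source} persists with twice as many balls.

By Lemma \ref{lem:linear} and the embedding $W^{2,2n}\subset C^{1,1/2}$, the sheets subconverge in $C^1$ to the graph of some $u\in W^{2,2n}$, and $|D^2u_k|^n$ is uniformly integrable. Away from $Z$ the lemma applies with $I=0$ and gives $C^{1,1/2}$ bounds. The Schauder estimates, in the interior and for the Neumann problem, then give smooth convergence there. By uniform integrability, $u_k\to u$ in $W^{2,n}$.

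The limit $u$ solves the minimal surface equation almost everywhere, and the coefficients are H\"older continuous. This remains true after reflection, because $a^{1j}=0$ on $\Pi$ for $j\ne1$. Hence $u\in C^{2,1/2}$ by \cite[Theorem 9.19]{GT01}. By Schauder theory $u$ is smooth, up to $\Pi$ and across $Z$.

\medskip
\textbf{The limit.} Exhaust $X$ by compact sets, take a diagonal subsequence, and let $\Sigma$ be the union of the limit sheets. Two limit sheets cannot meet transversally, since $S_k$ would then cross itself. In particular a full sheet cannot meet the free boundary of a half-sheet, because it would be tangent to $\partial X$ there. So near a common point of two limit sheets, the approximating sheets are graphs over the same ball or half-ball. As $S_k$ is embedded, these graphs are equal or disjoint, hence ordered. By the strong maximum principle and Hopf's boundary lemma, their limits agree near the point. Thus $\Sigma$ is embedded and the convergence is graphical.

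In Case II the curves $\gamma_k$ subconverge uniformly to a curve in $\Sigma$, and parallel transport along them tends to the identity. By $C^1$ convergence, the tangent planes of $\Sigma$ at the two endpoints make an angle of at least $\eta$. So the component containing this curve is not flat.
\end{proof}

Test fields pass from $\Sigma$ to $M_k$ in the usual way. Let $\Sigma'$ be a component of $\Sigma$ of multiplicity $m'$, and let $v$ be a normal field with compact support in $\Sigma'\setminus Z$. Near this support $S_k=M_k$ and the convergence is smooth. Pulling back by $\pi$ gives normal fields $v_k$ on $M_k$, linear in $v$, such that in the metric $g_k$
\begin{equation}\label{eq:lift}
Q(v_k)\to m'Q(v),\qquad\int|v_k|^2\to m'\int|v|^2.
\end{equation}
Points have zero capacity because $n\ge2$. So these fields $v$ are $W^{1,2}$-dense among all compactly supported ones, and they suffice to compute the index and the min-max values of $\Sigma'$.

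\begin{lem}\label{lem:limit}
In Case II, $\Sigma$ has finitely many components. Each is a two-sided bubble or half-bubble, and the non-trivial ones are unstable. There is a linear hyperplane $P$ such that, outside a compact set, $\Sigma$ is a finite union of graphs over the exterior of a ball in $P\cap X$, each satisfying \eqref{eq:ends}. If $X$ is a half-space, then $P=\Pi$ or $P\perp\Pi$.
\end{lem}

\begin{proof}
In the metric $g_k$ we have $\lambda_p(M_k)\ge-\mu r_k^2\to0$. By \eqref{eq:lift}, each component of $\Sigma$ has index at most $p-1$. A component that touches $\partial X$ at an interior point equals $\partial X$, by the maximum principle.

Let $\check\Sigma=\Sigma$ if $X=\R^{n+1}$. Otherwise let $\check\Sigma$ be the union of $\Sigma$ and its mirror image in $\Pi$. This is a smooth, properly embedded minimal hypersurface of $\R^{n+1}$, so it is two-sided. It has Euclidean volume growth by (F1), and hence finitely many components by monotonicity.

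On the double of a component with boundary, even and odd functions are $Q$-orthogonal. On each of these two classes, restriction to $X$ is injective and halves $Q$. So doubling at most doubles the index. We can therefore apply (F2) to every component of $\check\Sigma$. It gives the finite total curvature, the flatness of stable components and the graphical ends.

Ends over non-parallel hyperplanes would intersect, so one linear hyperplane $P$ serves for all of them. If $X$ is a half-space, then $P$ is invariant under the reflection, which means that $P=\Pi$ or $P\perp\Pi$.
\end{proof}

\section{Capping the bubbles}\label{sec:cap}

\begin{prop}\label{prop:cap}
Let $\{S_k\}$ be a modification of order $J$ in Case II. Let $\Sigma_1,\dots,\Sigma_{J'}$, $J'\ge1$, be the non-flat components of $\Sigma$, listed with multiplicity. Along a subsequence there is a modification $\{S_k'\}$ of order $J+J'$ such that
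\begin{equation}\label{eq:drop}
\A(S_k)-\A(S_k')\to\sum_{j=1}^{J'}\A(\Sigma_j).
\end{equation}
Moreover, along any subsequence on which the $S_k'$ have finitely many diffeomorphism types, so do the $S_k$.
\end{prop}

\begin{proof}
Write points as $(y,t)\in P\times\R$, with $t=x^1$ if $P=\partial X$, and set
\[
D_R=\{y\in P\cap X:|y|\le R\},\qquad C_R=\{(y,t)\in X:|y|\le R,\ |t|\le R\}.
\]
By Lemma \ref{lem:limit} we can fix $R_0>1$ such that $Z\subset C_{R_0/2}$, $\Sigma$ is graphical over $\{|y|\ge R_0/2\}$, and $|t|\le\frac12\max\{|y|,R_0\}$ on $\Sigma$. Let $L$ be the number of ends of $\Sigma$, counted with multiplicity. By Proposition \ref{prop:conv} and \eqref{eq:ends}, the following hold if $R_k\to\infty$ slowly enough.
\begin{itemize}
\item[(i)] We have $r_kR_k^2\to0$. The set $C_{R_k^2}$ lies in the blow-up chart of $N$ and misses the escaping scars, and $|g_k-g_0|+R_k|Dg_k|\to0$ uniformly on it.
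\item[(ii)] $S_k\cap(C_{R_k^2}\setminus C_{R_0})$ consists of graphs $u_k^1<\dots<u_k^L$ over $D_{R_k^2}\setminus D_{R_0}$, and
\[
\sup_{R_k\le|y|\le R_k^2}\big(|y|^{-1}|u_k^l|+|Du_k^l|+|y||D^2u_k^l|\big)\to0.
\]
\item[(iii)] $\A(S_k\cap C_{2R_k})\to\sum_j\A(\Sigma_j)$.
\end{itemize}
For (iii) we use the $W^{2,n}$ convergence across $Z$ and the scale invariance of $\A$.

\medskip
\textbf{The caps.} Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[3/2,\infty)$. On $D_{R_k^2}$ define
\[
\tilde u_k^l=\chi(|y|/R_k)\,u_k^l+\big(1-\chi(|y|/R_k)\big)\frac lL.
\]
Let $S_k'$ be obtained from $S_k$ by replacing $S_k\cap C_{2R_k}$ with the graphs of these functions over $D_{2R_k}$.

The functions are strictly ordered, so $S_k'$ is embedded. If $P\perp\partial X$, they satisfy the Neumann condition, because the cut-off is radial. If $P=\partial X$, then $u_k^l>0$ because $S_k$ is admissible, and so $\tilde u_k^l>0$. Thus $S_k'$ is admissible in every case.

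By (ii), $|D\tilde u_k^l|+R_k|D^2\tilde u_k^l|\to0$ uniformly. Together with (i) this gives, in the metric $g_k$,
\begin{equation}\label{eq:flat}
R_k\sup_{S_k'\cap C_{R_k^2}}|A|\to0.
\end{equation}
Hence $\A(S_k'\cap C_{2R_k})\to0$, and \eqref{eq:drop} follows from (iii).

\medskip
\textbf{The new modification.} We take as a new scar the ball of $g$-radius $3R_kr_k$ about the centre of the chart. It contains $C_{2R_k}$, and it satisfies (b) by \eqref{eq:flat}. We discard the shrinking scars, which lie inside the new one, and keep the escaping ones. By (i) and \eqref{eq:small}, any fixed dilate of an escaping scar eventually misses $C_{2R_k}$, so these scars still satisfy (b). Thus (a) and (b) hold with at most $J+1$ scars, and the union of the scars has only grown.

Each non-flat component of $\Sigma$ carries a field $v$ with $Q(v)<0$ and compact support disjoint from $Z$. The component is two-sided, so the layers of $M_k$ over this support are ordered, and we can lift $v$ to each layer separately. As in \eqref{eq:lift}, we obtain $J'$ fields whose Rayleigh quotients in $g_k$ have negative limits. In the metric $g$ the quotients are multiplied by $r_k^{-2}$, so they tend to $-\infty$. The supports are disjoint and lie in the new scar. They miss the old scars, and hence the supports of the $J$ old fields. This proves (c) with $J+J'$ fields.

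\medskip
\textbf{The diffeomorphism type.} Let $W$ be the disjoint union of the manifolds $\Sigma'\cap\{|y|<2R_0\}$, where $\Sigma'$ runs over all components of $\Sigma$, repeated according to multiplicity. Choose $\pi$ to be vertical near $\{|y|\ge R_0\}$. Its restrictions to the ordered layers give a diffeomorphism
\[
S_k\cap C_{2R_0}\cap\{|y|<2R_0\}\to W
\]
that preserves $y$ on the $L$ collars $\{R_0<|y|<2R_0\}$. We may assume that the resulting numbering of the collars of $W$ does not depend on $k$. Moving points vertically from $u_k^l$ to $\tilde u_k^l$ gives a second diffeomorphism, $S_k\setminus C_{R_0}\to S_k'\setminus C_{R_0}$.

Define $\iota_k:D_{2R_0}\times\{1,\dots,L\}\to S_k'$ by $\iota_k(y,l)=(y,l/L)$. The two diffeomorphisms show that $S_k$ is obtained by gluing the fixed manifold $W$ to
\[
S_k'\setminus\iota_k\big(D_{R_0}\times\{1,\dots,L\}\big)
\]
along open sets: the point over $y$ in the $l$-th collar is identified with $\iota_k(y,l)$. So the diffeomorphism type of $S_k$ depends only on that of the pair $(S_k',\iota_k)$. The last assertion now follows from (F3).
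\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $\{M_k\}$ and apply Proposition \ref{prop:cap} as long as Case II occurs. The order increases each time and cannot exceed $p-1$. So we reach a modification $\{S_k\}$ in Case I, of some order $J\le p-1$, having removed $J$ non-trivial bubbles or half-bubbles $\Sigma_j$. Adding up \eqref{eq:drop} gives
\begin{equation}\label{eq:total}
\A(M_k)-\A(S_k)\to\sum_{j=1}^J\A(\Sigma_j).
\end{equation}

Let $M$ be the limit of $S_k$ given by Proposition \ref{prop:conv}, and note that $|Z|\le J$. By (a), $M_k\to M$ smoothly and graphically away from $Z$. The $M_k$ are connected and eventually lie in any neighbourhood of $M\cup Z$. Hence $M$ is connected, and the $M_k$ do not accumulate on $Z\setminus M$. So the multiplicity is a constant $m$, and (1) holds with $\mathcal Y=Z\cap M$.

The convergence in $C^1\cap W^{2,n}$ gives $\A(S_k)\to m\A(M)$. With \eqref{eq:total} this proves (2).

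For large $k$ the map $\pi:S_k\to M$ is a smooth covering of degree $m$. There are only finitely many such coverings, because $\pi_1(M)$ is finitely generated. Going back through the steps with Proposition \ref{prop:cap}, we find that the $M_k$ have finitely many diffeomorphism types. A further subsequence satisfies (3).

Finally, $m\h^n(M)\le\Lambda$ by (1). If $M\in\mathfrak M$ and $\lambda_p(M)<-\mu$, then \eqref{eq:lift} gives $\lambda_p(M_k)<-\mu$ for large $k$, a contradiction. This proves (4).
\end{proof}

\section{The local picture}\label{sec:local}

In \cite{ABCS19}, Theorem \ref{thm:main} is derived from a description of all blow-ups of $M_k$, which is Theorem 5 there. Here such a description can be read off afterwards. Our version differs in one respect: the exceptional set in (2) below is stated there to be the origin, while we claim only that it is finite.

Call $(p_k,r_k)$ and $(q_k,\varrho_k)$ \textsl{inequivalent} if
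\[
\frac{r_k}{\varrho_k}+\frac{\varrho_k}{r_k}+\frac{d(p_k,q_k)}{r_k+\varrho_k}\to\infty.
\]
Let $(p_k^i,r_k^i)$, $\Sigma^i$ and $Z^i$ be the data of the $i$-th capping. After moving $p_k^i$ by $O(r_k^i)$ we may assume that $p_k^i\in M_k$. Then $p_k^i$ converges to a point of $\mathcal Y$.

\begin{prop}
\leavevmode
\begin{enumerate}
\item The sequences $(p_k^i,r_k^i)$ are pairwise inequivalent.
\item The blow-up of $M_k$ at $(p_k^i,r_k^i)$ converges to $\Sigma^i$ smoothly away from the finite set $Z^i$, with multiplicity one on the non-flat components.
\item A blow-up of $M_k$ that is inequivalent to all of these subconverges, smoothly away from a finite set, to a union of parallel hyperplanes or half-hyperplanes.
\item If $n=2$, then $\Sigma^i$ is connected, $Z^i=\emptyset$, and $d(p_k^i,p_k^j)/(r_k^i+r_k^j)\to\infty$ for $i\ne j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $i<j$, the scar created at step $i$ lies in a scar present at step $j$. So \eqref{eq:small} gives
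\begin{equation}\label{eq:sep}
r_k^i=o\big(r_k^j+d(p_k^i,p_k^j)\big),
\end{equation}
which implies inequivalence.

(2) Only the multiplicity remains to be checked, and the argument is the standard one \cite{Sha17,ACS18}. If a component has two layers, their normalized difference subconverges away from $Z^i$, by Harnack's inequality, to a positive Jacobi field with zero Neumann data. The component is then stable, and hence flat.

(3) By Theorem \ref{thm:main}(2), all of $\A(M_k)$ except an arbitrarily small amount is carried by the disjoint regions that converge smoothly to large compact subsets of $M\setminus\mathcal Y$ and of the $\Sigma^i\setminus Z^i$. In an inequivalent blow-up, each of these regions shrinks to a point, or escapes, or has $|A|\to0$ uniformly. So the total curvature tends to zero locally away from a finite set. Then $|A|\to0$ locally uniformly there, since otherwise point-picking would give a smooth non-flat limit with $\A=0$. The limit is therefore flat, and its components are parallel because $M_k$ is embedded.

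(4) Two disjoint, connected, properly embedded minimal surfaces in $\R^3$ are planes \cite{HM90}. Applied to $\check\Sigma^i$, this shows that $\Sigma^i$ is a single non-trivial bubble or half-bubble. It has multiplicity one by (2). By monotonicity a non-flat $\check\Sigma$ has at least two ends. So every scar contains either two stacked caps, or a cap parallel to $\partial N$ at a distance from it smaller than the radius of the scar. Neither can shrink to a point of a proper $C^1$ limit of multiplicity one. Hence all scars escape at every step. This gives $Z^i=\emptyset$, and $d(p_k^i,p_k^j)/r_k^j\to\infty$ for $i<j$. Now apply \eqref{eq:sep}.
\end{proof}

\end{document}
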